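\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sb}{\overline{S}}

\begin{document}

\title{A short proof of the uniqueness of birational structures\\ on Inoue surfaces}
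\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of ShengYuan Zhao's theorem that an Inoue surface carries no birational structure other than the one defined by its affine coordinates. The proof does not use Ahlfors--Nevanlinna currents, the classification of solvable subgroups of the Cremona group, or Klingler's theorem on projective structures.
\end{abstract}

\tableofcontents

\section{Introduction}

The surfaces of types $S^0$, $S^+$ and $S^-$ constructed by Inoue \cite{Ino74} are compact non-K\"ahler quotients of $\HH\times\CC$, with $\HH$ the upper half plane, by groups of affine transformations of $\CC^2$. The coordinates of $\CC^2$ thus define on each of them an $(\Aff_2(\CC),\CC^2)$-structure, called the natural one. Klingler \cite{Kli98} showed that allowing projective changes of coordinates produces no new structure, and Zhao \cite{Zha23} extended this to birational changes of coordinates. The purpose of this note is to give a simpler proof of Zhao's result.

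\begin{thm}[Zhao]\label{main}
Let $S$ be an Inoue surface and $X$ a complex projective surface. If $S$ carries a $(\Bir(X),X)$-structure, then $X$ is rational, and this structure is the one induced by the natural affine structure of $S$.
\end{thm}

\begin{rmk}
The proof in \cite{Zha23} is divided according to the type of $S$ and the kernel of the holonomy. For cyclic holonomy it uses families of Ahlfors--Nevanlinna currents, theorems of Plante and Sullivan on laminations, and the uniqueness of the invariant currents of a loxodromic automorphism. In the other cases it uses the classifications of solvable groups of birational transformations and of rank two abelian subgroups of the Jonqui\`eres group, and then reduces to Klingler's theorem by computations on Hirzebruch surfaces. Both parts need the list of holomorphic foliations on $S$.

None of this is used here, and no result of \cite{Zha23} is assumed. Apart from textbook material, we rely on two general theorems which also underlie \cite{Zha23}: that of Diller and Favre on the degree growth of a single map, and Weil's regularization theorem.
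\end{rmk}

\begin{rmk}
Several ideas are borrowed. From \cite{Zha23} we keep the use of the absence of curves on $S$, and the observation that the Levi-flat hypersurfaces of the cyclic cover of $S$ give an eigenvector for a cyclic holonomy. Our linear form $\delta$ is their Ruelle--Sullivan class \cite{RS75}, and its positivity is proved with a semipositive form, as in \cite{OV11}. Studying the orbits of the Zariski closure of a normal subgroup is an argument of Cantat \cite[Appendix]{DP12}, also used in \cite{Zha23}.

Lemma \ref{hodge} expresses familiar properties of isometries of hyperbolic space which fix a boundary point; compare \cite{Can11} and \cite[Corollary 1.7]{LPU}. Lemma \ref{distortion} is classical. Proposition \ref{bounded} would also follow from the theorem that distorted birational transformations of surfaces are elliptic \cite{BD15,BF19,CC20}, but our case has a short direct proof. The main new step is the area inequality of Lemma \ref{curves}, played against the degree bound of Lemma \ref{hodge}.
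\end{rmk}

\paragraph{Plan and strategy.}
Section \ref{prelim} contains generalities, and Section \ref{inoue} three lemmas on Inoue surfaces. Theorem \ref{main} is proved in Section \ref{proofsection}, for all types together. Up to finite index, $\pi_1(S)=A\rtimes\langle g_0\rangle$ with $A$ nilpotent. The subgroup $A$ is exponentially distorted, which forces its holonomy to have bounded degree and so to be dense in an algebraic group $G$. If $G$ were trivial, the pull-backs by the $g_0^n$ of a curve in $(\HH\times\CC)/A$ would give infinitely many integral cohomology classes in a bounded set. One-dimensional orbits are easier to exclude, so $G$ has an open orbit. Liouville's theorem then identifies the vector fields of $G$ in the coordinates of $\HH\times\CC$, and we deduce that the developing map is birational.

\section{Preliminaries}\label{prelim}

\subsection{Groups of birational transformations}

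Let $X$ be a smooth complex projective surface. Let $\cZ$ be the inductive limit, under pull-back, of the real N\'eron--Severi spaces $\NS(X')\otimes\RR$, where $X'\to X$ runs over the birational morphisms from smooth projective surfaces. Each $f\in\Bir(X)$ acts on $\cZ$ by an isometry $f^*$ of the intersection form, and $(f_1f_2)^*=f_2^*f_1^*$ (see \cite{Can11}). A class is \emph{effective} if it is the class of an effective divisor on some $X'$.

Let $h$ be the positive multiple of the hyperplane class of $X$ with $h^2=1$, and put $\deg f=f^*h\cdot h$. Then
\begin{equation}\label{submult}
\deg f^{-1}=\deg f,\qquad \deg(f_1f_2)\le 2\deg f_1\deg f_2 .
\end{equation}
For the inequality, write $\deg(f_1f_2)=f_1^*h\cdot(f_2^{-1})^*h$ and apply Cauchy--Schwarz in $h^\perp$, which is negative definite by the Hodge index theorem.

A \emph{fibration} is a dominant rational map from $X$ to a smooth projective curve, with irreducible general fibre, considered up to isomorphism of the curve.

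\begin{thm}[Diller--Favre {\cite[Theorem 0.2]{DF01}}]\label{DF}
Let $f\in\Bir(X)$. If the sequence $\deg f^n$ is unbounded and does not grow exponentially, then it grows linearly or quadratically, and $f$ preserves a unique fibration.
\end{thm}

\begin{thm}[Weil \cite{Wei55}; see {\cite[\S3]{Can11}} for this form]\label{weil}
A subgroup of $\Bir(X)$ on which the degree is bounded acts by automorphisms on some smooth projective birational model $Y$ of $X$, and meets only finitely many connected components of $\Aut(Y)$.
\end{thm}

We also use two basic facts about a connected algebraic group $G$ \cite{Ros56,Bri17}.
\begin{itemize}
\item (Rosenlicht) If $G$ acts on $X$ and its general orbits have dimension $d$, then the field $\CC(X)^G$ has transcendence degree $2-d$.
\item (Chevalley) If $G$ is nilpotent and $U$ is its largest normal unipotent subgroup, then $G/U$ is semi-abelian, that is, a commutative extension of an abelian variety by a torus.
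\end{itemize}

\begin{lem}\label{hodge}
Let $\mu$ be a linear form on $\cZ$ which is non-negative on effective classes and satisfies $\mu(h)>0$.
\begin{enumerate}
\item On a finitely generated subgroup of $\Bir(X)$ which preserves $\mu$, the degree grows at most quadratically with the word length.
\item If $\mu\circ f^*=\lambda^{-1}\mu$ with $\lambda>1$, then $\deg f^n=O(\lambda^n)$ as $n\to+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
If $u^2>0$, then $u$ or $-u$ is big by Riemann--Roch. A big class is the sum of $\varepsilon h$, with $\varepsilon>0$, and of a positive combination of effective classes. Hence $\mu(u)\ne0$. It follows that $\|u\|=\sqrt{-u^2}$ is a seminorm on $\ker\mu$.

Whenever $\mu\circ f^*=\lambda_f^{-1}\mu$ with $\lambda_f>0$, the class $u_f=\lambda_ff^*h-h$ lies in $\ker\mu$. We have $u_{f_1f_2}=\lambda_{f_2}f_2^*u_{f_1}+u_{f_2}$. Therefore
\[
\|u_{f_1f_2}\|\le\lambda_{f_2}\|u_{f_1}\|+\|u_{f_2}\|,\qquad
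2\lambda_f\deg f=\|u_f\|^2+\lambda_f^2+1 .
\]
In the first case, $\|u_f\|$ is subadditive and $\deg f=1+\|u_f\|^2/2$. In the second case, $\|u_{f^n}\|\le(1+\lambda+\dots+\lambda^{n-1})\|u_f\|$, so $2\lambda^n\deg f^n=O(\lambda^{2n})$.
\end{proof}

\subsection{Geometric structures}\label{structures}

Birational structures were introduced by Dloussky \cite{Dlo16}. We use the more general of the two definitions in \cite{Zha23}. It depends only on the birational class of $X$, so we always take $X$ smooth.

\begin{defi}
A $(\Bir(X),X)$-structure on a complex surface $S$ is a maximal atlas of holomorphic open embeddings $\varphi_i:U_i\to X_i$, into smooth projective surfaces birational to $X$, whose transition maps are locally restrictions of birational maps.
\end{defi}

Consider the germs of the meromorphic maps $\psi\circ\varphi_i$, where $\psi:X_i\dashrightarrow X$ is birational. A birational map is determined by any of its germs. Hence these germs form a covering space of $S$, on whose fibres $\Bir(X)$ acts simply transitively. A section over the universal cover $\widetilde S$ is a meromorphic map $\Dev:\widetilde S\dashrightarrow X$, the \emph{developing map}. Its composition with a deck transformation is another section, so there is a \emph{holonomy} homomorphism $\Hol:\pi_1(S)\to\Bir(X)$ with
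\[
\Dev\circ\gamma=\Hol(\gamma)\circ\Dev .
\]
We may replace $X$ by any smooth projective birational model, composing $\Dev$ and conjugating $\Hol$ accordingly.

Every chart is locally of the form $\psi^{-1}\circ\Dev$. To prove Theorem \ref{main} it is therefore enough to show that \emph{$\Dev$ is the restriction to $\HH\times\CC$ of a birational map $\CC^2\dashrightarrow X$}. This assertion is unchanged when $S$ is replaced by a finite unramified cover.

\section{Inoue surfaces}\label{inoue}

\subsection{Description}

A surface of type $S^-$ has a double cover of type $S^+$ with the same affine coordinates, so we only consider types $S^0$ and $S^+$. In both cases \cite{Ino74},
\[
S=(\HH\times\CC)/\Gamma,\qquad \Gamma=A\rtimes\langle g_0\rangle ,
\]
where $A$ is a cocompact lattice in a real subgroup $N_0$ of a unipotent algebraic group $N\subset\Aff_2(\CC)$. We denote by $\fn$ the Lie algebra of vector fields of $N$.

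\begin{itemize}
\item \emph{Type $S^0$.} Here $g_0(x,y)=(\alpha x,\beta y)$ with $\alpha>1$ and $\alpha|\beta|^2=1$. The group $N$ consists of the translations $(x+a,y+c)$, the subgroup $N_0$ is defined by $a\in\RR$, and $\fn=\langle\partial_x,\partial_y\rangle$.
\item \emph{Type $S^+$.} Here $g_0(x,y)=(\alpha x,y+\tau)$ with $\alpha>1$ and $\tau\in\CC$. The group $N$ is the Heisenberg group of the maps $(x+a,y+bx+c)$, the subgroup $N_0$ is defined by $a,b,c\in\RR$, and $\fn=\langle\partial_x,\partial_y,x\partial_y\rangle$. The centre $Z$ of $A$ is the infinite cyclic group defined by $a=b=0$, and $(a,b)$ identifies $A/Z$ with a lattice of $\RR^2$.
\end{itemize}
This description remains valid if $A$ is replaced by a finite index subgroup normalized by $g_0$.

The coefficients $a$ of the elements of $A$ form a non-zero subgroup of $\RR$ stable under division by $\alpha$. Thus \emph{$A$ acts on $\HH$ by a dense group of real translations}. Write $x=s+it$. The group $N_0$ acts simply transitively on each level set of $t$. Hence the cyclic cover $\Sb=(\HH\times\CC)/A$ of $S$ is diffeomorphic to $F\times\RR_{>0}$, with $F$ a compact $3$-manifold and $t$ the second projection.

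Let $|\cdot|$ denote word length with respect to a finite generating set.

\begin{lem}\label{distortion}
For every $\gamma\in A$ we have $|\gamma^n|=O(\log n)$ in $\Gamma$.
\end{lem}

\begin{proof}
Let $L$ be the lattice $A\subset\RR\times\CC$ for type $S^0$, and $A/Z\subset\RR\times\RR$ for type $S^+$. Conjugation by $g_0$ acts on it by $M=\diag(\alpha,\beta)$ or $M=\diag(\alpha,\alpha^{-1})$. We first work in $L\rtimes\langle g_0\rangle$.

Given $v$ in the expanded factor, choose $m=O(\log(2+\|v\|))$ with $\|M^{-m}v\|\le1$. For $0\le j\le m$ let $w_j$ be a point of $L$ nearest to $M^{-j}v$. The vectors $w_m$ and $w_j-Mw_{j+1}$ lie in a finite subset of $L$ independent of $v$. So $|w_j|\le|w_{j+1}|+O(1)$, and $|w_0|=O(m+1)$. The same argument applies to the contracted factor, with $M^{-1}$ in place of $M$. Decomposing $w\in L$ along the two factors, we get $|w|=O(\log(2+\|w\|))$. This settles type $S^0$.

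For type $S^+$ we obtain $\gamma^n=\gamma_nz_n$ with $|\gamma_n|=O(\log n)$ and $z_n\in Z$. For $\gamma'\in A$, the element $[\gamma,\gamma']^n=[\gamma_n,\gamma']$ then has length $O(\log n)$. Applying this to a non-commuting pair shows that a generator $z$ of $Z$ satisfies $|z^n|=O(\log n)$. Finally, the affine maps $\gamma_n^{-1}$ and $\gamma^n$ have coefficients bounded by a polynomial in $n$. So $z_n=z^k$ with $k$ polynomially bounded, and $|z_n|=O(\log n)$.
\end{proof}

\begin{lem}\label{fields}
Let $v$ be a holomorphic vector field on $\HH\times\CC$.
\begin{enumerate}
\item If $v$ is $A$-invariant, then $v\in\fn$ for type $S^0$, and $v\in\CC\partial_y$ for type $S^+$.
\item For type $S^+$, if $\gamma^*v-v\in\CC\partial_y$ for all $\gamma\in A$, then $v\in\fn$.
\end{enumerate}
\end{lem}

\begin{proof}
An $A$-invariant holomorphic function is bounded on each line $\{x\}\times\CC$, because $F$ is compact. It is therefore a function of $x$ alone, with a dense group of real periods, so it is constant. This settles type $S^0$.

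For type $S^+$, write $v=p\partial_x+q\partial_y$ and $\gamma=(x+a,y+bx+c)$. Then
\[
\gamma^*v=(p\circ\gamma)\,\partial_x+(q\circ\gamma-b\,p\circ\gamma)\,\partial_y .
\]
Under the hypothesis of (2), $p$ is invariant, hence constant, and each $q\circ\gamma-q$ is constant. Differentiating, we find that $q_y$ is invariant, hence constant, and that $q_x\circ\gamma+bq_y=q_x$. So $q_{xx}$ is also invariant and constant, and $aq_{xx}+bq_y=0$. The pairs $(a,b)$ span $\RR^2$, so $q_{xx}=q_y=0$ and $v\in\fn$. Moreover $\gamma^*v-v=(aq_x-bp)\partial_y$, which vanishes for all $\gamma$ only if $p=q_x=0$. This gives (1).
\end{proof}

\subsection{Curves on the cyclic cover}

A divisor $C$ on $\Sb$, possibly with infinitely many components, has a class $[C]$ in the integral lattice of the finite-dimensional space $H^2(\Sb,\RR)$. We fix a norm on this space.

\begin{lem}\label{curves}
There is a linear form $\delta$ on $H^2(\Sb,\RR)$ with the following properties.
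\begin{enumerate}
\item $\delta\circ g_0^*=\alpha^{-1}\delta$.
\item $\delta[C]>0$ for every non-zero effective divisor $C$.
\item Let $I\subset\RR_{>0}$ be a compact interval of positive length, and fix a Hermitian metric near $K=t^{-1}(I)\subset\Sb$. There is a constant $\kappa$ such that every effective divisor $C$ satisfies
\[
\|[C]\|^2\le\kappa\,\delta[C]\,\area(C\cap K),
\]
where the area is counted with multiplicities.
\end{enumerate}
\end{lem}

\begin{proof}
The closed form $ds$ descends to $\Sb$. Let $\chi\ge0$ be a smooth compactly supported function on $\RR_{>0}$ with integral $1$, and put
\[
\delta(u)=\int_{\Sb}u\wedge\chi(t)\,ds\wedge dt,\qquad\text{so that}\qquad
\delta[C]=\int_C\chi(t)\,ds\wedge dt .
\]
Another choice of $\chi$ changes $\chi(t)dt$ by the differential of a compactly supported function, so it gives the same $\delta$.

(1) The pull-back of $\chi(t)\,ds\wedge dt$ by $g_0$ is $\alpha\chi_1(t)\,ds\wedge dt$, where $\chi_1(t)=\alpha\chi(\alpha t)$ has integral $1$. Hence $\delta(u)=\alpha\,\delta(g_0^*u)$.

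(2) As $ds\wedge dt=\frac i2dx\wedge d\bar x$ is semipositive, $\delta[C]\ge0$. If $\delta[C]=0$, then $dx$ vanishes along $C$, because $\chi$ is arbitrary. The preimage of $C$ in $\HH\times\CC$ is then $P\times\CC$, with $P\subset\HH$ non-empty and discrete. This is impossible, since $P$ is invariant under a dense group of real translations.

(3) Every class in $H^2_c(F\times\RR_{>0},\RR)$ is represented by $\chi(t)\,\sigma\wedge dt$, with $\sigma$ a closed $1$-form on $F$ and $\chi$ as above supported in $I$. Let $\nu$ be the area form of the induced metric on the smooth part of $C$. Since $s+it$ is locally a holomorphic function, $|dt|^2\nu=ds\wedge dt$ on $C$. The Cauchy--Schwarz inequality gives
\[
\Big(\int_C\chi\,\sigma\wedge dt\Big)^2\le\int_C\chi\,|dt|^2\nu\int_C\chi\,|\sigma|^2\nu
\le\delta[C]\,\sup_K\big(\chi|\sigma|^2\big)\,\area(C\cap K).
\]
Let $\sigma$ run through a basis of $H^1(F,\RR)$. By Poincar\'e duality, the integrals on the left are the coordinates of $[C]$ in a basis of $H^2(\Sb,\RR)$.
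\end{proof}

The first two properties immediately give the following, which includes Inoue's result that $S$ has no curves.

\begin{cor}\label{nocurve}
No non-zero effective divisor on $\Sb$ has a $g_0$-invariant class. In particular, $\HH\times\CC$ contains no $\Gamma$-invariant closed analytic curve.
\end{cor}

\section{Proof of Theorem \ref{main}}\label{proofsection}

Fix a $(\Bir(X),X)$-structure on $S$, with developing map $\Dev$ and holonomy $\Hol$. Put $f=\Hol(g_0)$.

\subsection{The holonomy of $A$ is bounded}

\begin{prop}\label{bounded}
The degree is bounded on $\Hol(A)$.
\end{prop}

\begin{proof}
For suitable generators, every element of $A$ has the form $\gamma_1^{n_1}\gamma_2^{n_2}\gamma_3^{n_3}$. By \eqref{submult} it suffices to bound $d_n=\deg\Hol(\gamma^n)$, $n\ge1$, for each $\gamma\in A$. Suppose that $d_n$ is unbounded. By Lemma \ref{distortion} and \eqref{submult}, it grows at most polynomially. By Theorem \ref{DF}, it then grows at least linearly, and $\gamma$, acting through $\Hol$, preserves a unique fibration $\cF$.

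Consequently every element commuting with $\gamma$ preserves $\cF$. Also, for $\eta\in\Gamma$, the only fibration preserved by $\eta\gamma\eta^{-1}$ is $\eta\cF$. If $\eta\in A$, then $\eta\gamma\eta^{-1}$ commutes with $\gamma$, because commutators are central in $A$; so $\eta\cF=\cF$. Thus $A$ preserves $\cF$. For arbitrary $\eta\in\Gamma$ we have $\eta\gamma\eta^{-1}\in A$, so again $\eta\cF=\cF$.

The class $e\in\cZ$ of a fibre of $\cF$, on a model where $\cF$ is a morphism, is therefore $\Gamma$-invariant. It is nef and $e\cdot h>0$. Lemma \ref{hodge}(1), with $\mu(u)=u\cdot e$, and Lemma \ref{distortion} give $d_n=O(\log^2n)$. This contradicts the linear lower bound.
\end{proof}

By Theorem \ref{weil} we may assume that $\Hol(A)\subset\Aut(X)$ and that its Zariski closure $G$ is an algebraic group.

\begin{lem}\label{normal}
Conjugation by $f$ is an automorphism of the algebraic group $G$.
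\end{lem}

\begin{proof}
Consider the subgroup $R=\{(k,k')\in G\times G: fk=k'f\}$. If $fk\ne k'f$, there is a point $p$ such that $f$ is defined at $p$ and at $k(p)$, and $f(k(p))\ne k'(f(p))$. These are Zariski open conditions on $(k,k')$, so $R$ is closed. Both projections $R\to G$ are injective. Their images are closed subgroups which contain $\Hol(A)$, since $g_0$ normalizes $A$. So both projections are isomorphisms.
\end{proof}

In particular $g_0$ normalizes the preimage in $A$ of the identity component of $G$. Replacing $A$ by this finite index subgroup, \emph{we assume from now on that $G$ is connected}.

\subsection{There is an open orbit}

\begin{prop}\label{open}
The group $G$ has a Zariski open orbit in $X$.
\end{prop}

\begin{proof}
A meromorphic map $\phi$ from $\Sb$ to a projective manifold is holomorphic outside a discrete set, and removing this set changes neither $H^2(\Sb,\RR)$ nor the group of divisors. So $\phi^*$ is defined on $H^2$. If the image of $\phi$ has non-empty interior, $\phi^*$ is also defined on divisors, compatibly with their classes.

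\emph{Suppose that the general orbits are curves.} Then $\CC(X)^G$ is the function field of a smooth projective curve $B$, on which $f$ induces an automorphism by Lemma \ref{normal}. The developing map induces a non-constant equivariant map $\phi:\Sb\dashrightarrow B$. Automorphisms act trivially on $H^2(B,\RR)$, so the pull-back of a point of the image of $\phi$ has a $g_0$-invariant class. This contradicts Corollary \ref{nocurve}.

\emph{Suppose that the orbits are points.} Then $G$ is trivial and $\Dev$ descends to a map $D:\Sb\dashrightarrow X$ with $D\circ g_0=f\circ D$.

We first choose a good model. Cover the compact set $t^{-1}([1,2])\subset\Sb$ by open sets $U_1,\dots,U_m$ on which $D=\psi_j\circ\varphi_j$, with $\varphi_j:U_j\to X_j$ an open embedding and $\psi_j:X_j\dashrightarrow X$ birational. After blowing up $X$, all the $\psi_j^{-1}$ are morphisms, so each $\psi_j$ is an open embedding outside a finite set. Choose a compact interval $I\subset[1,2]$ of positive length such that $K=t^{-1}(I)$ avoids the finitely many corresponding points of the $U_j$. Then $D$ is a local biholomorphism near $K$, and is at most $m$-to-one on $K$. We give $X$ a Fubini--Study metric, and pull it back by $D$ to a neighbourhood of $K$.

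Let $E$ be a hyperplane section of $X$ which meets $D(K)$. The divisors $C_n=(g_0^n)^*D^*E$, $n\ge0$, are effective and non-zero. By Lemma \ref{curves},
\begin{equation}\label{decay}
\delta[C_n]=\alpha^{-n}\delta[C_0]>0 .
\end{equation}
Lifting $D$ to the blow-ups of $X$, we get a linear map $D^*:\cZ\to H^2(\Sb,\RR)$ with $D^*f^*=g_0^*D^*$. The form $\mu=\delta\circ D^*$ is non-negative on effective classes, is positive on $h$, and satisfies $\mu\circ f^*=\alpha^{-1}\mu$. Hence $\deg f^n=O(\alpha^n)$ by Lemma \ref{hodge}(2).

Let $E_n$ be the divisor on $X$ obtained by pulling back $E$ by $f^n$. Its area is a constant multiple of $\deg f^n$. Near $K$, the divisors $C_n$ and $D^*E_n$ agree outside the preimage of the indeterminacy points of $f^n$. This preimage is discrete, so they are equal near $K$. Thus
\[
\area(C_n\cap K)\le m\,\area(E_n)=O(\alpha^n).
\]
Together with \eqref{decay} and Lemma \ref{curves}(3), this shows that the classes $[C_n]$ are bounded. They lie in a lattice, so they form a finite set. But they are pairwise distinct by \eqref{decay}, a contradiction.
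\end{proof}

\subsection{The developing map is birational}

Let $\fg$ be the Lie algebra of vector fields of $G$ on $X$. Since $\Dev$ is a local biholomorphism at a general point, $\Dev^*$ embeds $\fg$ in the Lie algebra of meromorphic vector fields on $\HH\times\CC$.

\begin{lem}\label{algebra}
We have $\Dev^*\fg=\fn$.
\end{lem}

\begin{proof}
The space $\Dev^*\fg$ is finite-dimensional, and is $\Gamma$-invariant by Lemma \ref{normal}. The union of the polar sets of its elements is therefore empty or a $\Gamma$-invariant closed analytic curve. By Corollary \ref{nocurve}, all its elements are holomorphic. By Proposition \ref{open}, $\dim\fg\ge2$.

For type $S^0$, the group $G$ is commutative, so the elements of $\Dev^*\fg$ are $A$-invariant. We conclude by Lemma \ref{fields}(1).

For type $S^+$, commutators are central in $G$, by Zariski density. So for $v\in\Dev^*\fg$ and $\gamma\in A$, the field $\gamma^*v-v$ comes from the centre of $G$ and is $A$-invariant. The two parts of Lemma \ref{fields} give $\Dev^*\fg\subset\fn$. Proper subalgebras of $\fn$ are abelian. If the inclusion were strict, $G$ would thus be commutative, and Lemma \ref{fields}(1) would give $\dim\fg\le1$.
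\end{proof}

\begin{lem}\label{unipotent}
The group $G$ is unipotent.
\end{lem}

\begin{proof}
The group $G$ is nilpotent. We must show that its semi-abelian quotient $Q=G/U$, given by Chevalley's theorem, is trivial.

For type $S^0$, consider the automorphism of $Q$ induced by $f$. It preserves the maximal torus. On the Lie algebra of this torus, and on that of the quotient abelian variety, its determinant has modulus $1$, because it acts bijectively on the period lattices. But by Lemma \ref{algebra} the eigenvalues of $f$ on $\fg$ are $\alpha$ and $\beta$, and none of $\alpha$, $\beta$, $\alpha\beta$ has modulus $1$. So $Q$ is trivial.

For type $S^+$, $\fg$ is the Heisenberg algebra. The adjoint representation maps $G$ onto the additive group $\CC^2$, and its kernel has Lie algebra $[\fg,\fg]$. So $G/[G,G]$ is a finite cover of $\CC^2$, hence is isomorphic to it. Being commutative, $Q$ is a quotient of this group. It is then both unipotent and semi-abelian, hence trivial.
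\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Since $N$ and $G$ are unipotent, the isomorphism of Lie algebras in Lemma \ref{algebra} comes from an isomorphism of algebraic groups $\pi:N\to G$. Choose a point $p$ at which $\Dev$ is a local biholomorphism. Integrating the vector fields gives
\[
\Dev(k\cdot p)=\pi(k)\cdot\Dev(p)\qquad\text{for $k\in N$ near the identity.}
\]
The stabilizers of $p$ in $N$ and of $\Dev(p)$ in $G$ are connected, being algebraic subgroups of unipotent groups. Their Lie algebras consist of the fields vanishing at these points, so they correspond under $\pi$. Hence $k\cdot p\mapsto\pi(k)\cdot\Dev(p)$ is an algebraic isomorphism from $\CC^2=N\cdot p$ onto the orbit $G\cdot\Dev(p)$, which is therefore Zariski open in $X$. This isomorphism agrees with $\Dev$ near $p$, and so on all of $\HH\times\CC$.

Thus $X$ is rational and $\Dev$ is the restriction of a birational map $\CC^2\dashrightarrow X$. By Section \ref{structures}, this proves the theorem.
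\end{proof}

\begin{thebibliography}{Wei55}

\bibitem[BD15]{BD15} J. Blanc and J. D\'eserti, \emph{Degree growth of birational maps of the plane}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 507--533.

\bibitem[BF19]{BF19} J. Blanc and J.-P. Furter, \emph{Length in the Cremona group}, Ann. H. Lebesgue 2 (2019), 187--257.

\bibitem[Bri17]{Bri17} M. Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. 94 (2017), 53--126.

\bibitem[Can11]{Can11} S. Cantat, \emph{Sur les groupes de transformations birationnelles des surfaces}, Ann. of Math. (2) 174 (2011), 299--340.

\bibitem[CC20]{CC20} S. Cantat and Y. de Cornulier, \emph{Distortion in Cremona groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020); arXiv:1806.01674.

\bibitem[DF01]{DF01} J. Diller and C. Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. 123 (2001), 1135--1169.

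\bibitem[Dlo16]{Dlo16} G. Dloussky, \emph{Special birational structures on non-K\"ahlerian complex surfaces}, J. Math. Pures Appl. 106 (2016); arXiv:1508.01900.

\bibitem[DP12]{DP12} T. Delzant and P. Py, \emph{K\"ahler groups, real hyperbolic spaces and the Cremona group}, with an appendix by S. Cantat, Compos. Math. 148 (2012), 153--184.

\bibitem[Ino74]{Ino74} M. Inoue, \emph{On surfaces of class $VII_0$}, Invent. Math. 24 (1974), 269--310.

\bibitem[Kli98]{Kli98} B. Klingler, \emph{Structures affines et projectives sur les surfaces complexes}, Ann. Inst. Fourier 48 (1998), 441--477.

\bibitem[LPU]{LPU} A. Lonjou, P. Przytycki and C. Urech, \emph{Finitely generated subgroups of algebraic elements of plane Cremona groups are bounded}, arXiv:2307.01334.

\bibitem[OV11]{OV11} L. Ornea and M. Verbitsky, \emph{Oeljeklaus--Toma manifolds admitting no complex subvarieties}, Math. Res. Lett. 18 (2011), 747--754.

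\bibitem[Ros56]{Ros56} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem[RS75]{RS75} D. Ruelle and D. Sullivan, \emph{Currents, flows and diffeomorphisms}, Topology 14 (1975), 319--327.

\bibitem[Wei55]{Wei55} A. Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. 77 (1955), 355--391.

\bibitem[Zha23]{Zha23} S. Zhao, \emph{Uniqueness of birational structures on Inoue surfaces}, Ann. Inst. Fourier 73 (2023), 873--917; arXiv:1909.13266.

\end{thebibliography}

\end{document}
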